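# A short compactness proof of the entrance-law representation of skew convolution semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawson, Li, Schmuland and Sun proved that a skew convolution semigroup $(\mu_t)$ on a Hilbert space, with absolutely continuous linear part, is represented by an infinitely divisible entrance law $(\nu_s)$. Their proof differentiates the three Lévy–Khintchine characteristics separately and then corrects each derivative on a null set. We obtain $\nu_s$ directly, for every $s>0$, as a limit point of the convolution powers $(T_s\mu_h)^{*1/h}$. The compactness comes from a one-line averaging inequality.

## 1. The theorem

Let $H$ be a real separable Hilbert space, let $H^\circ=H\setminus\{0\}$, and let $(T_t)_{t\ge0}$ be a strongly continuous semigroup on $H$. The adjoint semigroup $(T_t^*)$ is then also strongly continuous. A family $(\mu_t)_{t\ge0}$ of probability measures on $H$ is a *skew convolution semigroup* (SC-semigroup) if
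$$\mu_{r+t}=(T_t\mu_r)*\mu_t,\qquad r,t\ge0 .$$

Two published facts are needed to state the theorem. We take them as given, as does the original paper [3].

* **The Lévy–Khintchine formula** [9, Theorem VI.4.10]. A law $\mu$ on $H$ is infinitely divisible if and only if $\hat\mu=e^\phi$ with
$$\phi(a)=i\langle b,a\rangle-\tfrac12\langle Ra,a\rangle+\int_{H^\circ}\big(e^{i\langle x,a\rangle}-1-i\langle x,a\rangle1_{\{\|x\|\le1\}}\big)M(dx).$$
Here $b\in H$, the operator $R\ge0$ is symmetric and of trace class, and $\int(1\wedge\|x\|^2)M(dx)<\infty$. The triplet $(b,R,M)$ is unique. We call $\phi=\log\hat\mu$ an *exponent* and $b=b(\phi)$ its *linear part*. The exponent is the unique continuous logarithm of $\hat\mu$ that vanishes at $0$.

* **Infinite divisibility** (Schmuland and Sun [10]). Every member of an SC-semigroup is infinitely divisible.

For an SC-semigroup, write $\psi_t=\log\hat\mu_t$, with triplet $(b_t,R_t,M_t)$. Following [3], the linear part is *absolutely continuous* if there is an $H$-valued path $(c_s)_{s>0}$ such that
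$$\langle b_t,a\rangle=\int_0^t\langle c_s,a\rangle\,ds,\qquad t\ge0,\ a\in H .$$
Integrability of $\|c_s\|$ is not assumed.

**Theorem** (Dawson, Li, Schmuland and Sun [3, Theorem 2.3]). *Let $(\mu_t)_{t\ge0}$ be probability measures on $H$. Suppose there are infinitely divisible laws $(\nu_s)_{s>0}$ with $\nu_{s+t}=T_t\nu_s$ for all $s,t>0$ and*
$$\hat\mu_t(a)=\exp\Big\{\int_0^t\log\hat\nu_s(a)\,ds\Big\},\qquad t\ge0,\ a\in H. \tag{1}$$
*Then $(\mu_t)$ is an SC-semigroup. Conversely, every SC-semigroup with absolutely continuous linear part has such a representation.*

### Previous work

Bogachev, Röckner and Schmuland [1] treated the case where $t\mapsto\hat\mu_t(a)$ is absolutely continuous and differentiable at $0$. Jurek [5] treated weakly continuous SC-semigroups when $(T_t)$ is a group, by applying the inverses $T_{-t}$ to the increments. The general theorem, modelled on an earlier result of Li for immigration processes, is proved in [3]. See [6, Section 7], [7, Chapter 11] and [8] for later accounts and extensions. I know of no earlier proof of the general case by a different method.

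The proof in [3] has four stages.

1. Prove absolute continuity of $R_t$ and $M_t$ by induction over families of intervals.
2. Differentiate the matrix entries of $R_t$, and show that for almost every time the derivatives form a positive trace-class operator.
3. Build a bimeasure from $(M_t)$ and disintegrate it into a kernel of Lévy measures.
4. Modify each of the three densities on a null set, so that the entrance-law identities hold at all times.

### What is new

The contribution is the proof, which uses none of these four constructions. It produces the whole law $\nu_s$ by a single limit at each $s>0$, and the identity $\nu_{s+t}=T_t\nu_s$ then follows from the uniqueness of a derivative.

Only convergence of characteristic functionals is needed. It is therefore enough to show that the approximating laws are bounded in probability, and no tightness criterion for the norm topology is used. The tools are Chebyshev's inequality, Prokhorov's theorem, and the theorems of Lebesgue and Fubini for scalar functions. Null sets occur only once, to bound the density $c$ supplied by the hypothesis.

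The proof occupies Sections 2 and 3. Section 4, which is not needed for it, shows that the same argument also recovers Theorems 2.1 and 2.2 of [3].

Several ingredients have precedents. Taking limit points of bounded difference quotients is the classical Favard-class argument for linear semigroups [4, Section II.5]. The function $g$ below is the sum of two functions used in [3]. A similar averaging bounds an entrance path by its integral in [2, Lemma 2.2], where the proof is credited to W. Sun.

## 2. The size of an exponent

This section contains only elementary facts about infinitely divisible laws. For an exponent $\phi$ with triplet $(b,R,M)$, put
$$N(\phi)=\operatorname{Tr}R+\int(1\wedge\|x\|^2)\,M(dx).$$
Sums and positive multiples of exponents are exponents, and $b(\cdot)$ and $N(\cdot)$ are additive and positively homogeneous. The Lévy–Khintchine formula gives
$$|\phi(a)-i\langle b,a\rangle|\le(2+\|a\|^2)\,N(\phi). \tag{2}$$

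Let $S$ be a bounded operator. If $\phi$ is the exponent of $\mu$, then $\phi\circ S^*$ is the exponent of $S\mu$, and its triplet is
$$\Big(Sb+\int\big(1_{\{\|Sx\|\le1\}}-1_{\{\|x\|\le1\}}\big)Sx\,M(dx),\quad SRS^*,\quad (SM)|_{H^\circ}\Big). \tag{3}$$
The integrand has norm at most $1$ when $\|x\|>1$, and at most $\|Sx\|^2$ when $\|x\|\le1$. Also $\operatorname{Tr}SRS^*=\sum_j\|SR^{1/2}e_j\|^2$ for an orthonormal basis $(e_j)$. Hence, if $C\ge\max(1,\|S\|)$,
$$N(\phi\circ S^*)\le C^2N(\phi),\qquad \|b(\phi\circ S^*)-Sb(\phi)\|\le C^2N(\phi). \tag{4}$$
By dominated convergence,
$$N(\phi\circ S_n^*)\to N(\phi\circ S^*)\quad\text{whenever } S_n\to S\text{ strongly}. \tag{5}$$

For $0<\varepsilon\le1$, put $N_\varepsilon(\phi)=N(\phi(\varepsilon\,\cdot))$, so that $N_1=N$. Each $N_\varepsilon$ is additive, is positively homogeneous, and satisfies the first inequality in (4). By (5), $N_\varepsilon(\phi)\to0$ as $\varepsilon\downarrow0$.

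**Lemma.** *Let $\phi_n$ be exponents such that*
$$B:=\sup_n\big(\|b(\phi_n)\|+N(\phi_n)\big)<\infty,\qquad \lim_{\varepsilon\downarrow0}\,\sup_nN_\varepsilon(\phi_n)=0 .$$
*Then a subsequence converges to an exponent, uniformly on compact subsets of $H$.*

*Proof.* A random vector with exponent $\phi$ has the law of $b+Y+Z$. Here $Z$ is compound Poisson with jump measure $M|_{\{\|x\|>1\}}$, and $Y$ is centred with
$$E\|Y\|^2=\operatorname{Tr}R+\int_{\|x\|\le1}\|x\|^2M(dx).$$
Since $P(Z\ne0)\le M\{\|x\|>1\}$, Chebyshev's inequality gives $P(\|Y+Z\|>1)\le N(\phi)$. Apply this to $\phi_n(\varepsilon\,\cdot)$, whose linear part has norm at most $B$ by (4). For the law $\rho_n$ with exponent $\phi_n$ we obtain
$$\rho_n\{\|x\|>(B+1)/\varepsilon\}\le N_\varepsilon(\phi_n).$$
Thus the $\rho_n$ have uniformly small mass outside large balls.

Identify $H$ with $\ell^2\subset\mathbb R^{\mathbb N}$. Closed balls are compact in the product topology, and the coordinates generate the Borel sets of $H$. By Prokhorov's theorem, a subsequence of $(\rho_n)$ converges weakly on $\mathbb R^{\mathbb N}$ to a law $\rho$. The tail bound shows that $\rho$ is carried by $H$. Along this subsequence, $\hat\rho_n(a)\to\hat\rho(a)$ for all finitely supported $a$. The $\hat\rho_n$ are equicontinuous, because
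$$|\hat\rho_n(a)-\hat\rho_n(a')|\le A\|a-a'\|+2\rho_n\{\|x\|>A\}\qquad\text{for all } A>0.$$
So $\hat\rho_n\to\hat\rho$ uniformly on compact sets.

For each $k\ge1$, the same argument applied to $\phi_n/k$ gives, along a further subsequence, a law $\sigma$ with $\hat\sigma^k=\hat\rho$. Hence $\rho$ is infinitely divisible. Let $\phi$ be its exponent.

If $K$ is compact, then $e^{\phi_n-\phi}\to1$ uniformly on the compact connected set $\{\theta a:0\le\theta\le1,\ a\in K\}$. The function $\phi_n-\phi$ is continuous and vanishes at $0$, so for large $n$ it equals the principal logarithm of $e^{\phi_n-\phi}$ on this set. Hence $\phi_n\to\phi$ uniformly on $K$. ∎

## 3. Proof of the theorem

Suppose (1) holds with $\nu_{s+t}=T_t\nu_s$. Then $\log\hat\nu_{s+t}(a)=\log\hat\nu_s(T_t^*a)$. Splitting $\int_0^{r+t}$ at $t$ gives $\hat\mu_{r+t}(a)=\hat\mu_t(a)\,\hat\mu_r(T_t^*a)$, so $(\mu_t)$ is an SC-semigroup.

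Conversely, let $(\mu_t)$ be an SC-semigroup with absolutely continuous linear part. The defining equation says that
$$\Delta_r^h:=\psi_{r+h}-\psi_r=\psi_h\circ T_r^*,\qquad r,h\ge0 .$$
In particular $\psi_0=0$, every increment $\Delta_r^h$ is an exponent, and
$$\Delta_{r+t}^h=\Delta_r^h\circ T_t^*. \tag{6}$$

**Step 1: continuity.** Put $g(t)=N(\psi_t)$. Then
$$g(r+h)-g(r)=N(\Delta_r^h)=N(\psi_h\circ T_r^*)\ge0,$$
so $g$ is nondecreasing. Letting $r\downarrow0$ and using (5), we find that $g(h+)-g(h)=g(0+)$ for every $h$. A monotone function cannot jump at every point, so $g(0+)=0$. By (4), $g(r+h)-g(r)\le\max(1,\|T_r\|^2)\,g(h)$, so $g$ is continuous.

Applying (2) to $\Delta_r^h$ now shows that $t\mapsto\psi_t(a)-i\langle b_t,a\rangle$ is continuous and of bounded variation on bounded subintervals of $[0,\infty)$. By the hypothesis on $b_t$, the same is true of $t\mapsto\psi_t(a)$.

Now fix $s>0$, let $C=\max(1,\sup_{t\le2s}\|T_t\|)$, and consider the difference quotients
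$$\phi_n=\frac ns\,\Delta_s^{s/n},\qquad n\ge1 .$$
The next two steps check that they satisfy the hypotheses of the Lemma.

**Step 2: averaging.** Let $h=s/n$. The $n$ increments $\Delta_{kh}^h$, for $0\le k<n$, add up to $\psi_s$. By (6), each of them is carried to $\Delta_s^h$ by an operator of norm at most $C$. So (4) gives
$$N_\varepsilon(\phi_n)=\frac1s\sum_{k=0}^{n-1}N_\varepsilon\big(\Delta_{kh}^h\circ T_{s-kh}^*\big)\le\frac{C^2}s\sum_{k=0}^{n-1}N_\varepsilon\big(\Delta_{kh}^h\big)=\frac{C^2}s\,N_\varepsilon(\psi_s). \tag{7}$$
The right side is finite, does not depend on $n$, and tends to $0$ with $\varepsilon$.

**Step 3: the linear parts are bounded.** Fix $t\in[0,2s]$. By (4) and (6), for all $r,h>0$,
$$\big\|(b_{r+t+h}-b_{r+t})-T_t(b_{r+h}-b_r)\big\|\le C^2\big(g(r+h)-g(r)\big).$$
Take inner products with a countable dense set of unit vectors, divide by $h$, and let $h\downarrow0$. Lebesgue's differentiation theorems for integrals and for monotone functions give
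$$\|c_{r+t}-T_tc_r\|\le C^2g'(r)<\infty\qquad\text{for almost every } r .$$
The path $c$ is measurable, since it is weakly measurable and $H$ is separable. By Fubini's theorem, there is one $r\in(0,s)$ for which this inequality holds for almost every $t\in[0,2s]$. Hence $\|c\|$ is essentially bounded on $[s,2s]$, and
$$\|b(\phi_n)\|=\frac ns\,\|b_{s+s/n}-b_s\|\le\operatorname*{ess\,sup}_{s\le u\le 2s}\|c_u\|<\infty .$$

**Step 4: the limit.** By the Lemma, a subsequence of $(\phi_n)$ converges to an exponent $\lambda_s$, uniformly on compact sets. Let $\nu_s$ be the law with this exponent. For $a\in H$, $t\ge0$ and $h=s/n$, (6) gives
$$\int_0^t\phi_n(T_u^*a)\,du=\frac1h\int_0^t\Delta_{s+u}^h(a)\,du=\frac1h\int_{s+t}^{s+t+h}\psi_u(a)\,du-\frac1h\int_s^{s+h}\psi_u(a)\,du .$$
The set $\{T_u^*a:0\le u\le t\}$ is compact, and $u\mapsto\psi_u(a)$ is continuous. Passing to the limit along the subsequence gives
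$$\int_0^t\lambda_s(T_u^*a)\,du=\psi_{s+t}(a)-\psi_s(a). \tag{8}$$

This holds for every $s>0$, and the integrand is continuous. So $u\mapsto\psi_u(a)$ is continuously differentiable on $(0,\infty)$. By (8), its derivative at $s+t$ is $\lambda_s(T_t^*a)$. By (8) with $s+t$ in place of $s$, the same derivative is $\lambda_{s+t}(a)$. Therefore $\lambda_{s+t}=\lambda_s\circ T_t^*$, that is,
$$\nu_{s+t}=T_t\nu_s .$$

Finally, $\psi_t(a)-\psi_s(a)=\int_s^t\lambda_u(a)\,du$ for $0<s<t$. The integral $\int_0^t|\lambda_u(a)|\,du$ is at most the variation of $u\mapsto\psi_u(a)$ on $[0,t]$, which is finite by Step 1. Step 1 also gives $\psi_s(a)\to0$ as $s\downarrow0$. Hence $\psi_t(a)=\int_0^t\lambda_u(a)\,du$, which is (1). ∎

**Remark.** Since $\lambda_s(a)$ is the derivative of $\psi_s(a)$ in $s$, the limit does not depend on the subsequence:
$$\hat\nu_s(a)=\lim_{n\to\infty}\hat\mu_{1/n}(T_s^*a)^n,\qquad s>0,\ a\in H .$$

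## 4. A by-product: the Gaussian and jump parts

On the way to the theorem, [3] proves two statements that need no hypothesis on the linear part. They follow from the argument above by omitting Step 3 and working modulo linear terms.

**Proposition** ([3, Theorems 2.1 and 2.2]). *For every SC-semigroup there are positive trace-class operators $(U_s)_{s>0}$ and a kernel of Lévy measures $(L_s)_{s>0}$ such that, for all $s,t>0$,*
$$U_{s+t}=T_tU_sT_t^*,\qquad L_{s+t}=(T_tL_s)|_{H^\circ},\qquad R_t=\int_0^tU_u\,du,\qquad M_t=\int_0^tL_u\,du .$$
*The operator integral is taken in the weak sense. Moreover,*
$$\int_0^t\Big(\operatorname{Tr}U_u+\int(1\wedge\|x\|^2)\,L_u(dx)\Big)du<\infty .$$

*Proof.* Write $f\equiv f'$ if $f-f'=i\ell$ for some linear map $\ell:H\to\mathbb R$. This relation is preserved by pointwise limits and by integration over a parameter. By uniqueness of the triplet, equivalent exponents have the same $R$ and $M$. For an exponent $\phi$, put $\phi^0=\phi-i\langle b(\phi),\cdot\rangle$.

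Step 1 shows, with no hypothesis on $b_t$, that $t\mapsto\psi_t^0(a)$ is continuous. By (7), the Lemma applies to $(\phi_n^0)$ and gives a limit point $\lambda_s$. With $h=s/n$ we have
$$\phi_n^0\circ T_u^*\equiv h^{-1}\big(\psi^0_{s+u+h}-\psi^0_{s+u}\big),$$
so the computation in Step 4 gives
$$\psi_{s+t}-\psi_s\equiv\int_0^t\lambda_s\circ T_u^*\,du . \tag{9}$$
Use (9) to express $\psi_{s+t+v}-\psi_{s+t}$ in two ways:
$$\int_0^v\lambda_{s+t}\circ T_u^*\,du\equiv\int_t^{t+v}\lambda_s\circ T_u^*\,du .$$
Dividing by $v$ and letting $v\downarrow0$ gives $\lambda_{s+t}\equiv\lambda_s\circ T_t^*$. Let $U_s$ and $L_s$ be the covariance operator and the Lévy measure of $\lambda_s$. The first two identities follow from (3).

By (3) and (4), the triplet of $\lambda_s\circ T_u^*$ is measurable in $u$, with $b$ and $N$ locally bounded. By Fubini's theorem, the right side of (9) is an exponent whose triplet is the integral of these triplets. Hence, for $0<s<t$,
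$$R_t=R_s+\int_s^tU_u\,du,\qquad M_t=M_s+\int_s^tL_u\,du .$$
Let $s\downarrow0$. Since $g(s)\to0$, we obtain the other two identities, and the last integral in the statement equals $g(t)<\infty$. ∎

## References

[1] V. I. Bogachev, M. Röckner and B. Schmuland, Generalized Mehler semigroups and applications, *Probab. Theory Related Fields* **105** (1996), 193–225.

[2] D. A. Dawson and Z. Li, Non-differentiable skew convolution semigroups and related Ornstein–Uhlenbeck processes, *Potential Anal.* **20** (2004), 285–302; arXiv:math/0606620.

[3] D. A. Dawson, Z. Li, B. Schmuland and W. Sun, Generalized Mehler semigroups and catalytic branching processes with immigration, *Potential Anal.* **21** (2004), 75–97; arXiv:math/0606619.

[4] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[5] Z. J. Jurek, On relations between Urbanik and Mehler semigroups, arXiv:0811.2989.

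[6] Z. Li, Branching processes with immigration and related topics, arXiv:math/0606623.

[7] Z. Li, *Measure-Valued Branching Markov Processes*, Springer, 2011.

[8] S.-X. Ouyang and M. Röckner, Time inhomogeneous generalized Mehler semigroups and skew convolution equations, *Forum Math.* **28** (2016), 339–376; arXiv:1009.5314.

[9] K. R. Parthasarathy, *Probability Measures on Metric Spaces*, Academic Press, 1967.

[10] B. Schmuland and W. Sun, On the equation $\mu_{t+s}=\mu_s*T_s\mu_t$, *Statist. Probab. Lett.* **52** (2001), 183–188.
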